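\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tdiv}{\operatorname{div}}
\newcommand{\rcl}{\rho_{\mathrm{cl}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Families of overlapping divisors on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov, Pirutka and Silberstein showed that $\rho+1$ pairwise disjoint connected divisors on a normal proper variety lie in fibers of a morphism to a curve, where $\rho$ is a N\'eron--Severi rank for Weil divisors. We remove the disjointness. If no point lies on more than $m$ members of a family of at least $m\rho+1$ Weil divisors, then all but boundedly many members are inverse images under a morphism onto a proper variety of dimension at most $m$. The morphism is defined everywhere, the characteristic is arbitrary, and both the threshold and our bound on the exceptions are optimal. For Cartier divisors we obtain a projective target. For distinct prime divisors on varieties with trivial Albanese variety, the exact threshold for a nonconstant morphism is $m\rho-1$ when $m\geq2$ and $\rho\geq3$.
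\end{abstract}

\maketitle

\section{Introduction}

This note shows how to detect morphisms to varieties of small dimension from the way divisors meet. We work over an algebraically closed field $k$. A family $\{D_i\}_{i\in I}$ of nonzero effective divisors has \emph{overlap at most $m$} if every point lies on $D_i$ for at most $m$ indices $i$. Members may be repeated. A \emph{contraction} is a proper surjective morphism $f:X\to Y$ of normal varieties with $f_*\OO_X=\OO_Y$.

Overlap at most $1$ means that the divisors are pairwise disjoint. Totaro \cite{To} proved that three disjoint connected divisors with proportional classes on a smooth complex projective variety are fibers of a morphism to a curve, and Pereira \cite{Pe} treated compact complex manifolds. Bogomolov, Pirutka and Silberstein \cite[Theorem 1.1]{BPS} proved that $\rho_w(X)+1$ disjoint connected divisors on any normal proper variety $X$ lie in fibers of a morphism to a curve, and that at most $\rho_w(X)-2$ of them fail to be whole fibers. A related result for algebraic spaces of dimension two is in \cite{BPW}.

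Let $\rcl(X)$ be the rank of the group of Weil divisors on $X$ modulo algebraic equivalence. The invariant $\rho_w(X)$ of \cite{BPS} is the minimum of $\rcl$ over the normal projective modifications of $X$. Thus $\rcl(X)\leq\rho_w(X)$, and both equal the Picard number if $X$ is smooth and projective. Our main result is the following.

\begin{thm}\label{main}
Let $m\geq1$, let $X$ be a normal proper variety of dimension $>m$, and let $\{D_i\}_{i\in I}$ be a family of nonzero effective Weil divisors of overlap at most $m$. Assume that
$$\#I\geq m\,\rcl(X)+1.$$
Then there are a contraction $f:X\to Y$ onto a normal proper variety with $1\leq\dim Y\leq m$ and a subset $\Sigma\subseteq I$ with
$$\#(I\setminus\Sigma)\leq m(\rcl(X)-1)-\dim Y,$$
such that each $D_i$ with $i\in\Sigma$ is, as a set, the inverse image of a divisor on $Y$. Both bounds are optimal.
\end{thm}

If $\dim X\leq m$, the identity map serves, with no exceptions. For $m=1$ we recover the theorem of \cite{BPS}, with $\rcl$ in place of $\rho_w$: a connected divisor that misses one fiber of a morphism to a curve lies in another.

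For $\Q$-Cartier divisors we can make the target projective, and only the span of the divisors matters. Write $N^1(X)$ for the space of $\Q$-Cartier divisors modulo numerical equivalence, and $\rho(X)$ for its dimension.

\begin{thm}\label{cartier}
Let $\{D_i\}_{i\in I}$ be a family of nonzero effective $\Q$-Cartier divisors of overlap at most $m$ on a normal proper variety $X$. Let $r$ be the dimension of their span in $N^1(X)$, and put $s=\min(r+1,\rho(X))$. If $\#I\geq ms+1$, there is a contraction $f:X\to Y$ onto a projective variety with $1\leq\dim Y\leq m$, such that at most $ms$ of the $D_i$ dominate $Y$ and all but at most $2ms$ are unions of fibers. If $r=1$, all of them are unions of fibers. The threshold $ms+1$ is optimal.
\end{thm}

The case $m=r=1$ is Totaro's theorem. Pulling back general hyperplanes gives a converse. So a smooth projective variety has a nonconstant morphism to $\PP^m$ if and only if it carries $m\rho(X)+1$ divisors of overlap at most $m$.

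For $m\geq2$, our extremal examples for Theorem \ref{main} repeat some divisors. Forbidding this lowers the threshold by at most two, and in the torsion case we find its exact value.

\begin{thm}\label{prime}
Let $X$ be a normal proper variety with $\rho=\rcl(X)\geq2$. Assume that $k=\overline{\mathbb F}_p$, or that every rational map from $X$ to an abelian variety is constant. Let $m\geq2$, and let $\{D_i\}_{i\in I}$ be distinct prime divisors of overlap at most $m$. If
$$\#I\geq\begin{cases}2m&\text{for }\rho=2,\\ m\rho-1&\text{for }\rho\geq3,\end{cases}$$
then $X$ has a nonconstant morphism to a variety of dimension at most $m$. These thresholds are optimal for all such $m$ and $\rho$.
\end{thm}

To prove Theorem \ref{main}, we study the space of classes of divisors disjoint from a closed set $Z$. We enlarge $Z$ as long as this space shrinks at the cost of at most $m$ members of the family. When the process stops, a contraction criterion (Proposition \ref{criterion}) produces $f$.

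The idea of dividing the Albanese variety by the part generated by a subvariety is Totaro's \cite{To}. It is used for normal varieties in \cite{BPS}, and Ottem \cite{Ot} combines it with a dimension count for divisors disjoint from a curve. The relation between Albanese varieties and local properties of Weil divisors is developed in \cite{BGS,Be,Ko}. For surfaces, Schr\"oer \cite{Sc} gave contraction criteria in terms of complementary Weil divisors.

\section{Weil divisors on proper varieties}

This section contains the proof of Theorem \ref{main}. All assertions of optimality are proved in Section \ref{examples}.

\subsection{Divisor classes and Albanese varieties}

Let $X$ be a normal proper variety. Divisors are Weil divisors with rational coefficients, and in set-theoretic statements they stand for their supports. Points are closed, and curves are closed and irreducible. A divisor \emph{avoids} a set if it is disjoint from it. It \emph{cuts} an irreducible set if it meets the set without containing it. We use two standard facts.

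\begin{itemize}
\item[(A)] An effective $\Q$-Cartier divisor of degree zero on all curves of a connected complete set contains that set or avoids it.
\item[(B)] Let $\mu$ be a proper birational morphism of normal varieties, and let $E$ be a $\Q$-Cartier divisor of degree zero on all contracted curves. If $\mu_*E\geq0$, then $E\geq0$. In particular, if $\mu_*E=0$, then $E=0$.
\end{itemize}
Fact (B) is the negativity lemma \cite[Lemma 3.39]{KM}. Its proof reduces to surfaces and holds in every characteristic.

Let $B^1(X)$ be the $\Q$-vector space of divisors modulo algebraic equivalence, and write $[D]$ for the class of $D$. Let $A$ be the Albanese variety of $X$, universal for rational maps. Fix a birational morphism $\pi:X'\to X$, with $X'$ normal and projective, such that the Albanese map $a:X'\to A$ is a morphism.

The Weil divisor classes on $X'$ that are algebraically equivalent to zero form the group $a^*\Pic^0(A)$, and $B^1(X')$ is finite-dimensional; see \cite[Proposition 3.2]{BGS} and \cite[Th\'eor\`eme 3]{Ka}, both recalled in \cite{Be}. Divisors on $X$, and families of them over smooth curves, lift to $X'$ by strict transform. Hence $B^1(X)$ has finite dimension $\rcl(X)$, and
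\begin{equation}\label{alb}
[\Delta]=0\iff\Delta\sim_\Q\pi_*a^*P\ \text{ for some }P\in\Pic^0(A)\otimes\Q.
\end{equation}

\begin{df}
For a closed set $Z\subseteq X$, let $W(Z)\subseteq B^1(X)$ be the space of classes of divisors avoiding $Z$. Put $w(Z)=\dim W(Z)$.
\end{df}

\begin{lemma}\label{lift}
If $[\Delta]=0$, there is a divisor $\Delta'\sim_\Q a^*P$ on $X'$, with $P\in\Pic^0(A)\otimes\Q$, such that $\pi_*\Delta'=\Delta$. Over any open set on which $\Delta$ is effective, $\Delta'$ is effective with support $\pi^{-1}(\Delta)$.
\end{lemma}

\begin{proof}
Existence follows from \eqref{alb}. The divisor $\Delta'$ is $\Q$-Cartier and numerically trivial. By (B), it is effective over the locus where $\Delta$ is effective, and zero over $X\setminus\Delta$. It meets every fiber of $\pi$ over $\Delta$. These fibers are connected, so (A) applies.
\end{proof}

The second part of the next lemma replaces the principal ideal theorem, which fails for general Weil divisors.

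\begin{lemma}\label{krull}
Let $D$ be an effective divisor on $X$.
\begin{enumerate}
\item[(i)] If $F$ is closed and connected and $[D]\in W(F)$, then $D$ contains $F$ or avoids it.
\item[(ii)] Let $f:X\to Y$ be a contraction, and let $y\in f(D)$ satisfy $[D]\in W(f^{-1}(y))$. Let $T\subseteq Y$ be an irreducible closed set through $y$ that is not contained in $f(D)$. Then $T\cap f(D)$ has a component of dimension $\dim T-1$ through $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $D_1$ avoiding $F$ with $[D_1]=[D]$, and lift $D-D_1$ to $\Delta'$ by Lemma \ref{lift}. Over $X\setminus D_1$ the lift is effective with support $\pi^{-1}(D)$. Apply (A) to $\pi^{-1}(F)$.

(ii) Take $D_1$ and $\Delta'$ as above, for $F=f^{-1}(y)$. If the assertion fails, $y$ has an open neighborhood $V$ such that $D_1$ avoids $f^{-1}(V)$ and $T\cap f(D)\cap V$ has codimension at least two in $T$. By (A), the support of $\Delta'$ over $V$ is $(f\pi)^{-1}(f(D))$. Let $T'$ be the normalization of a subvariety of $X'$ that maps generically finitely onto $T$. Over $V$, the pullback of $\Delta'$ to $T'$ is nonzero and numerically trivial. It is also exceptional for the birational part of the Stein factorization of $T'\to T$. This contradicts (B).
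\end{proof}

Taking $F=X$ in (i), we see that a nonzero effective divisor has nonzero class. Since every curve is cut by some prime divisor, (i) also gives
\begin{equation}\label{curve}
W(C)\neq B^1(X)\quad\text{for every curve }C\subseteq X.
\end{equation}

\begin{lemma}\label{quotient}
Let $b:V\to A_0$ be a morphism from a proper scheme to an abelian variety. Let $B\subseteq A_0$ be the sum of the images of the Jacobians of the normalized curves of $V$. Then $V$ has finite image in $A_0/B$. If $P\in\Pic^0(A_0)$ and $b^*P$ is trivial, then a positive multiple of $P$ comes from $\Pic^0(A_0/B)$.
\end{lemma}

\begin{proof}
The map to $A_0/B$ contracts all curves, so its image is finite. A finite product $J$ of the Jacobians surjects onto $B$, and $P$ pulls back to zero in $\Pic^0(J)$. The kernel of $\Pic^0(B)\to\Pic^0(J)$ is finite, so $P|_B$ is torsion. Now dualize $0\to B\to A_0\to A_0/B\to0$.
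\end{proof}

For closed $Z\subseteq X$, let $B_Z\subseteq A$ be the abelian subvariety attached in this way to $\pi^{-1}(Z)\to A$. Let $g_Z:X'\to A/B_Z$ be the induced morphism.

\begin{lemma}\label{theta}
Let $H$ be ample on $A/B_Z$, and put $\theta=[\pi_*g_Z^*H]$. Then $\theta\in W(Z)$. Every divisor $G$ of class $\theta$ avoiding $Z$ is $\Q$-linearly equivalent to an effective divisor avoiding $Z$.
\end{lemma}

\begin{proof}
The set $g_Z(\pi^{-1}Z)$ is finite. So for every ample $\Q$-divisor $H_1$ on $A/B_Z$, the class $\pi_*g_Z^*H_1$ is $\Q$-linearly equivalent to an effective divisor avoiding $Z$. Let $G_0$ be such a divisor for $H$; it shows that $\theta\in W(Z)$. The lift of $G-G_0$ avoids $\pi^{-1}(Z)$. By Lemma \ref{quotient}, $G-G_0\sim_\Q\pi_*g_Z^*P$ with $P\in\Pic^0(A/B_Z)\otimes\Q$. Take $H_1=H+P$.
\end{proof}

\subsection{A contraction criterion}

Fix a closed set $Z\subseteq X$. Call a curve \emph{null} if no prime divisor avoiding $Z$ cuts it.

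\begin{prop}\label{criterion}
Assume that $W(Z\cup\{x\})=W(Z)$ for every point $x\in X$. Then there is a contraction $f:X\to Y$ onto a normal proper variety that contracts exactly the null curves. Moreover, $W(Z)\subseteq W(f^{-1}(y))$ for all $y\in Y$.
\end{prop}

Let $\UU_x$ be the set of nonzero rational functions that are regular at $x$ and whose divisor avoids $Z$. We first show that there are enough of them.

\begin{lemma}\label{separate}
Under the hypothesis of Proposition \ref{criterion}, let $C$ be a curve that is not null, and let $x\in C$. Then some $h\in\UU_x$ is nonconstant on $C$.
\end{lemma}

\begin{proof}
Choose a prime divisor $D$ that avoids $Z$ and cuts $C$, and a point $y\in D\cap C$. If possible, choose them with $y=x$.

Choose $c_0\in C$ such that $B=B_{Z\cup\{c_0\}}$ has least dimension. For $c$ near $c_0$, the connected complete set $\pi^{-1}(c)$ maps into an affine open subset of $A/B$, hence to a point. Thus $B_{Z\cup\{c\}}\subseteq B$. By minimality, equality holds for all $c$ in a dense open set $C_0\subseteq C$.

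Let $\theta\in W(Z)$ be the class of Lemma \ref{theta} for an ample divisor on $A/B$. By hypothesis, $[D]+\theta$ is the class of a divisor $G$ avoiding $Z\cup\{y\}$. Neither $D$ nor $G$ contains $C$, so we can choose $c\in C_0$ outside both. Then $G-D$ has class $\theta$ and avoids $Z\cup\{c\}$. By Lemma \ref{theta}, there are an effective divisor $G_1$ avoiding $Z\cup\{c\}$, an integer $n>0$ and a function $h$ with
$$\tdiv(h)=n(D+G_1-G).$$
The function $h$ is regular and zero at $y$, and invertible at $c$. So it is nonconstant on $C$, and we are done if $y=x$.

Suppose $y\neq x$. Each component of $\tdiv(h)$ avoids $Z$ and does not contain $C$. By our choice of $y$, none of them passes through $x$. So again $h\in\UU_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $\Phi(x)$ consist of $x$ and all points joined to $x$ by a chain of null curves. A prime divisor avoiding $Z$ contains $\Phi(x)$ or avoids it. Hence every $h\in\UU_x$ is regular along $\Phi(x)$, and therefore constant on it. It also follows that $\UU_{x'}=\UU_x$ for $x'\in\Phi(x)$.

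\emph{Step 1: finitely many functions cut out $\Phi(x)$.} For a finite set $\Lambda\subseteq\UU_x$, let $U_\Lambda$ be the open set where all its members are regular. Let $F_\Lambda$ be the connected component through $x$ of the fiber of $U_\Lambda\to\mathbb A^\Lambda$. It contains $\Phi(x)$, and it decreases as $\Lambda$ grows. Fix $\Lambda$ for which the closure $\overline F_\Lambda$ is minimal. Every $h\in\UU_x$ is then constant on the dense subset $F_{\Lambda\cup\{h\}}$ of $\overline F_\Lambda$.

Let $T$ be an irreducible component of $\overline F_\Lambda$ containing a point $x'\in\Phi(x)$. All members of $\UU_{x'}$ are constant on $T$ where they are defined. By Lemma \ref{separate}, every curve in $T$ through $x'$ is null, so $T\subseteq\Phi(x)$. Since $\overline F_\Lambda$ is connected, we obtain $\Phi(x)=F_\Lambda=\overline F_\Lambda$.

\emph{Step 2: local contractions.} Let $\overline U$ be the normalization of the closure of the graph of $U_\Lambda\to\mathbb A^\Lambda$ in $X\times\mathbb A^\Lambda$. It contains $U_\Lambda$ as an open set and is proper over $\mathbb A^\Lambda$. Let $q:\overline U\to\overline V$ be the contraction in its Stein factorization. The set $\Phi(x)$ is connected, complete and open in its fiber over $\mathbb A^\Lambda$. So it is a fiber of $q$.

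By hypothesis, $W(Z)$ is spanned by finitely many prime divisors avoiding $Z\cup\{x\}$. They avoid $\Phi(x)$. Since $q$ is proper, it restricts to a contraction $q_x:U_x\to V_x$, where $U_x\subseteq U_\Lambda$ is an open neighborhood of $\Phi(x)$ that they also avoid.

Every fiber $F$ of $q_x$ now satisfies $W(Z)\subseteq W(F)$. By Lemma \ref{krull}(i), all curves in $F$ are null. Conversely, if $x'\in F$, then $\Lambda\subseteq\UU_{x'}$, so $\Phi(x')\subseteq F$. Thus the fibers of $q_x$ are exactly the sets $\Phi(x')$ with $x'\in U_x$.

\emph{Step 3: gluing.} On closed points, $V_x$ is the quotient ringed space of $U_x$ by the equivalence relation with classes $\Phi(x')$. Each $U_x$ is a union of classes. Hence the $q_x$ glue to a proper surjection $f:X\to Y$, with $f_*\OO_X=\OO_Y$, onto a normal integral scheme of finite type. The diagonal of $Y$ is the image of the diagonal of $X$ under the proper map $f\times f$, so $Y$ is separated. It is proper because $X$ is.
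\end{proof}

\subsection{Counting divisors and the proof of the main theorem}

Let $\{D_i\}_{i\in I}$ have overlap at most $m$, and put $\rho=\rcl(X)$. A \emph{face} is a set $\sigma\subseteq I$ with $\bigcap_{i\in\sigma}D_i\neq\emptyset$; it has at most $m$ elements. Let $I(Z)$ be the set of $i$ such that $D_i$ avoids $Z$. For a contraction $f:X\to Y$, put
$$\Sigma(f)=\{i\in I:\ [D_i]\in W(f^{-1}(y))\text{ for all }y\in Y\}.$$
If $i\in\Sigma(f)$, Lemma \ref{krull} shows that $D_i=f^{-1}(f(D_i))$ and that $f(D_i)$ has pure codimension one. In particular, $\Sigma(f)$ is empty if $f$ is constant.

\begin{df}
A contraction $f$ is \emph{adapted} if every curve not contracted by $f$ is cut by some $D_i$ with $i\in\Sigma(f)$.
\end{df}

\begin{lemma}\label{adapted}
\begin{enumerate}
\item[(i)] If $f:X\to Y$ is adapted, some fiber lies in $D_i$ for at least $\dim Y$ indices $i\in\Sigma(f)$. In particular, $\dim Y\leq m$.
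\item[(ii)] If $f_1$ and $f_2$ are adapted, there is an adapted $f$ with $\Sigma(f)\supseteq\Sigma(f_1)\cup\Sigma(f_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $T\subseteq Y$ is closed and irreducible of codimension $j$, and lies in $f(D_i)$ for at least $j$ indices $i\in\Sigma(f)$. We may start with $T=Y$. If $\dim T>0$, then $f^{-1}(T)$ contains a curve that is not contracted. So some $f(D_i)$ with $i\in\Sigma(f)$ cuts $T$, and Lemma \ref{krull}(ii) lets us pass from $j$ to $j+1$. We end at a point.

(ii) Take the Stein factorization of $(f_1,f_2)$. Its fibers lie in fibers of both maps, and it contracts every curve contracted by both.
\end{proof}

\begin{prop}\label{descent}
For every closed $Z_0\subseteq X$ there are a closed set $Z\supseteq Z_0$ and an adapted contraction $f$ such that $I(Z)\subseteq\Sigma(f)$, and such that $I(Z_0)\setminus I(Z)$ is a union of at most $w(Z_0)-w(Z)$ faces.
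\end{prop}

\begin{proof}
The last condition holds for $Z=Z_0$. Among the closed sets $Z\supseteq Z_0$ that satisfy it, choose one with $w(Z)$ minimal. Let $F$ be a point, or a curve cut by no $D_i$ with $i\in I(Z)$. Then $I(Z)\setminus I(Z\cup F)$ is a face, so minimality gives $W(Z\cup F)=W(Z)$.

Applied to points, this is the hypothesis of Proposition \ref{criterion}. We obtain a contraction $f$ with $I(Z)\subseteq\Sigma(f)$. Now let $C$ be a curve cut by no $D_i$ with $i\in I(Z)$. Then $W(Z)\subseteq W(C)$, so $C$ is null by Lemma \ref{krull}(i). Hence $f$ contracts $C$, and $f$ is adapted.
\end{proof}

\begin{lemma}\label{first}
Assume that $\dim X>m$. Let $f:X\to Y$ be a contraction, possibly constant, and let $F$ be a fiber lying in $D_i$ for at least $\dim Y$ indices. Let $\sigma\subseteq I$ be maximal such that $Z_0=F\cap\bigcap_{i\in\sigma}D_i$ is nonempty. Then $I(Z_0)=I\setminus\sigma$ and $w(Z_0)\leq\rho-1$.
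\end{lemma}

\begin{proof}
The first assertion follows from maximality. Suppose that $W(Z_0)=B^1(X)$, and choose $x\in Z_0$. A component of $F$ through $x$ has dimension at least $\dim X-\dim Y$. At most $m-\dim Y$ of the $D_i$ with $i\in\sigma$ fail to contain $F$. Intersect with them in turn, using Lemma \ref{krull}(ii) at $x$ for the identity of $X$. This gives $\dim Z_0\geq\dim X-m>0$, contrary to \eqref{curve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{descent}, with $Z_0=\emptyset$, gives an adapted contraction $f:X\to Y$ with $I\setminus\Sigma(f)$ finite. Choose $f$ so that this set is as small as possible, and put $\Sigma=\Sigma(f)$ and $d=\dim Y$. By Lemma \ref{adapted}, we have $d\leq m$, and $\Sigma(f')\subseteq\Sigma$ for every adapted $f'$.

Apply Lemma \ref{first} to the fiber given by Lemma \ref{adapted}(i). We obtain a face $\sigma$ containing at least $d$ elements of $\Sigma$, and a closed set $Z_0$ with $I(Z_0)=I\setminus\sigma$ and $w(Z_0)\leq\rho-1$. Proposition \ref{descent} now gives $Z\supseteq Z_0$ with $I(Z)\subseteq\Sigma$ and
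$$\#(I\setminus I(Z))\leq m+m(\rho-1-w(Z))=m(\rho-w(Z)).$$
Since $\#I>m\rho$, the set $I(Z)$ is nonempty. Therefore $w(Z)\geq1$ and $d\geq1$. The set $I\setminus I(Z)$ contains $\sigma$, hence at least $d$ elements of $\Sigma$. So $\#(I\setminus\Sigma)\leq m(\rho-1)-d$.
\end{proof}

\section{Cartier divisors on proper varieties}

We now prove Theorem \ref{cartier}. Convexity supplies a semiample divisor, and an intersection computation bounds the dimension of its image.

\subsection{Construction of a semiample divisor}

\begin{lemma}\label{tverberg}
Take $mt+1$ vectors in a $\Q$-vector space of dimension at most $t$, with no nontrivial nonnegative combination equal to zero. Then there are $m+1$ equal, nonzero, nonnegative combinations of them with pairwise disjoint index sets.
\end{lemma}

\begin{proof}
Some linear form is positive on all the vectors, so after rescaling they lie in an affine space of dimension at most $t-1$. By Tverberg's theorem \cite{Tv}, they can be split into $m+1$ sets whose convex hulls meet. The intersection is a rational polytope, so it has a rational point.
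\end{proof}

When the vectors are classes of members of a family of overlap at most $m$, the $m+1$ resulting divisors have no common point.

\begin{prop}\label{semiample}
Let $X$ and $\{D_i\}$ be as in Theorem \ref{cartier}, and let $Z\subseteq X$ be closed. Let $S\subseteq I(Z)$ span a subspace of $N^1(X)$ of dimension at most $t$, with $\#S>mt$. Then there is a nonconstant contraction $f:X\to Y$ onto a projective variety that contracts all curves in $Z$. Among the $D_i$ with $i\in S$, at most $mt$ dominate $Y$, and at most $2mt$ fail to be unions of fibers. If $r=1$, every $D_i$ with $i\in I$ is a union of fibers.
\end{prop}

\begin{proof}
Call a nonnegative combination $E$ of the $D_i$, $i\in S$, \emph{free} if for each $x\in X$ there is such a combination $E_x\equiv E$ avoiding $x$. Free divisors are nef, and sums of free divisors are free. By Lemma \ref{tverberg}, any $mt+1$ indices in $S$ support a nonzero free divisor.

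For free $E$, consider the span of the numerical classes of the curves $C$ with $E\cdot C=0$. Choose $E\neq0$ so that this span $R$ is minimal. Every free $E'$ vanishes on $R$, as one sees by comparing $E$ with $E+E'$.

Let $X\to A_0$ be the Albanese morphism, universal for morphisms. The dual of $A_0$ is $(\Pic^0_X)_{\mathrm{red}}$, so every numerically trivial line bundle has a multiple coming from $\Pic^0(A_0)$; see \cite[\S\S5--6]{Kl}. Let $g:X\to A_0/B$ be the quotient given by Lemma \ref{quotient} for $Z\to A_0$, and let $H$ be ample on $A_0/B$. Since $E-E_x$ avoids $Z$, we have $E-E_x\sim_\Q g^*P_x$ with $P_x\in\Pic^0(A_0/B)\otimes\Q$. Therefore
$$E+g^*H\sim_\Q E_x+g^*(H+P_x)$$
has no stable base point at $x$. So $E+g^*H$ is semiample. Let $f$ be its contraction. It is nonconstant and contracts the curves in $Z$, and every contracted curve has its class in $R$.

By (A), an effective $\Q$-Cartier divisor vanishing on $R$ is a union of fibers. This proves the last assertion. It also shows that free divisors do not dominate $Y$, so at most $mt$ of the $D_i$ with $i\in S$ dominate $Y$.

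Finally, suppose that $2mt+1$ of them do not vanish on $R$. Choose $\gamma\in R$ on which none of these vanishes. Then $mt+1$ of them have the same sign on $\gamma$. They support a free divisor that is nonzero on $\gamma$, a contradiction.
\end{proof}

\subsection{The dimension of the image}

For $j=1$, the following lemma expresses the negativity of contracted divisors used in \cite{To,BPS}.

\begin{lemma}\label{rigid}
Let $D_1,\dots,D_j$, with $j\geq1$, be effective Cartier divisors on a proper variety $X$. Assume that $F=\bigcap D_i$ is nonempty and that each $D_i$ is numerically trivial on $F$. If $f:X\to Y$ is a surjection onto a projective variety and $f(F)$ is finite, then $\dim Y\leq j$.
\end{lemma}

\begin{proof}
Suppose that $\dim Y>j$. Pass to a projective birational model on which the ideal $\sum\OO(-D_i)$ becomes invertible. Then $D_i=E+R_i$ with $E$ and the $R_i$ effective Cartier divisors, where the support of $E$ is the inverse image of $F$ and $\bigcap R_i=\emptyset$. After cutting by general hyperplanes, we may assume that $\dim X=j+1$ and that $f$ is generically finite onto its image. We still have $E\neq0$.

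Put $L=-E$. On $E$ we have $L\equiv R_i$ for all $i$. Since the $R_i$ have no common point, $L|_E$ is nef, and $L^j\cdot T=0$ for every component $T$ of $E$.

Let $M$ be the pullback of an ample divisor on $Y$. It is big, so $M\equiv H+G$ with $H$ ample and $G$ effective, both with rational coefficients. Let $\nu\geq0$ be the largest integer with $E\cdot L^\nu\cdot H^{j-\nu}>0$. Then $\nu\leq j-1$. By nefness and maximality, $T\cdot L^{\nu+1}\cdot H^{j-\nu-1}=0$ for every component $T$ of $E$.

Put $\gamma=E\cdot L^\nu\cdot H^{j-\nu-1}$. We have just seen that $\gamma\cdot T=0$ for the components $T$ of $E$. For any other prime divisor $T$, the cycle $E\cdot T$ is effective and supported on $E$, so $\gamma\cdot T\geq0$. Thus $M\cdot\gamma\geq H\cdot\gamma>0$. But $M$ is numerically trivial on $E$, so $M\cdot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartier}]
We may assume that the $D_i$ are Cartier. We will apply Proposition \ref{semiample} with $t\leq s$ and $\#(I\setminus S)\leq m(s-t)$. This inequality gives $\#S>mt$ and all the stated counts. It remains to choose $Z$ and $S$ so that $\dim Y\leq m$.

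Suppose first that $s=r+1$. Among the subsets $S_0\subseteq I$ whose rank $t$ satisfies $\#(I\setminus S_0)\leq m(r-t)$, choose one of least rank. It is nonempty, and deleting at most $m$ indices does not lower its rank. Let $\sigma$ be maximal among the faces contained in $S_0$. Put $Z=\bigcap_{i\in\sigma}D_i$ and $S=S_0\setminus\sigma$, so that $S\subseteq I(Z)$. Each $D_i$ with $i\in\sigma$ is numerically a combination of divisors avoiding $Z$, so it is numerically trivial on $Z$. Lemma \ref{rigid} gives $\dim Y\leq\#\sigma\leq m$.

Suppose now that $s=\rho(X)$. Let $Z^\perp\subseteq N^1(X)$ be the space of classes vanishing on all curves in $Z$. Among the closed sets $Z$ with $\#(I\setminus I(Z))\leq m(s-t)$, where $t=\dim Z^\perp$, choose one with $t$ minimal. Put $S=I(Z)$. Let $\sigma$ be maximal among the faces contained in $S$, and put $F=\bigcap_{i\in\sigma}D_i$. By minimality, $(Z\cup F)^\perp=Z^\perp$. This space contains the $D_i$ with $i\in\sigma$ and the pullback of an ample class on $Y$. So $f(F)$ is finite, and Lemma \ref{rigid} applies again.
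\end{proof}

\section{Prime divisors in the torsion case}

\begin{proof}[Proof of Theorem \ref{prime}]
The group $\Pic^0(A)$ is torsion. By \eqref{alb}, divisors with the same class in $B^1(X)$ are $\Q$-linearly equivalent. Suppose that every morphism from $X$ to a variety of dimension at most $m$ is constant. Then $\dim X>m$, and we have three further consequences.

\begin{enumerate}
\item[(a)] A subfamily of rank $t$ in $B^1(X)$ has at most $mt$ members. Otherwise Lemma \ref{tverberg} gives a nonconstant morphism to $\PP^m$. In particular, the $[D_i]$ span $B^1(X)$.
\item[(b)] The set $I$ is a union of $\rho$ maximal faces $\sigma_1,\dots,\sigma_\rho$. Indeed, adapted contractions are constant, so Proposition \ref{descent} with $Z_0=\emptyset$ yields $I(Z)=\emptyset$.
\item[(c)] Every maximal face contains the support $\{i:\ell([D_i])\neq0\}$ of a nonzero linear form $\ell$ on $B^1(X)$. This is Lemma \ref{first} for the constant contraction.
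\end{enumerate}

Choose a nonzero form $\ell_j$ supported in each $\sigma_j$. We first arrange that the $\ell_j$ form a basis. Since $\sum\#\sigma_j\leq m\rho\leq\#I+1$, the $\sigma_j$ are disjoint, except that two of them may share one index $i_0$. So the $\ell_j$ are independent unless two of them, say $\ell_1$ and $\ell_2$, have support $\{i_0\}$.

In that case the other $m\rho-2$ classes lie in a hyperplane, and (a) forces $m=2$. Write $\sigma_1=\{i_0,b\}$ and $\sigma_2=\{i_0,c\}$. The classes $[D_b]$ and $[D_c]$ are killed by $\ell_2,\dots,\ell_\rho$, so they are proportional. The two divisors meet, since otherwise they define a morphism onto $\PP^1$. Replace $\sigma_1$ by the maximal face $\{b,c\}$ and choose $\ell_1$ anew. The supports are now disjoint, so we have a basis.

The supports $P_j$ of the basis $\ell_j$ are faces, and they cover $I$ because no $[D_i]$ is zero. Up to renumbering there are two cases.

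\begin{enumerate}
\item The $P_j$ are disjoint, each has at least $m-1$ elements, and $\#P_1=\#P_2=m$. Put $G=P_1$ and $G'=P_2$. The support of any nonzero form contains some $P_j$.
\item We have $\rho\geq3$, all $P_j$ have $m$ elements, and they are disjoint except for one index shared by $P_1$ and $P_2$. Put $G=P_3$ and $G'=P_1\cup P_2$. Since $2m-2\geq m$, the support of any nonzero form contains at least $m$ elements of one of $G',P_3,\dots,P_\rho$.
\end{enumerate}
In either case, (c) shows that a maximal face meeting both $G$ and $G'$ would have more than $m$ elements. So the divisors indexed by $G$ are disjoint from those indexed by $G'$.

The divisors indexed by $G$ have proportional classes and a common point $x_0$. Two of them, $D$ and $D'$, give a function $u$ with $\tdiv(u)=nD-n'D'$ and $n,n'>0$. The classes indexed by $G'$ are linearly dependent. Since the divisors are distinct and prime, this gives a nonconstant function $v$ whose divisor is supported on them.

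The function $u$ is regular along the complete set $\tdiv(v)$, so it takes finitely many values there. For general $\lambda\in k^*$, the divisor of zeros $L_\lambda$ of $u-\lambda$ therefore avoids $\tdiv(v)$. It passes through $x_0$. Otherwise $1/(u-\lambda)$ would be regular at $x_0$, although it equals $0$ on $D'$ and $-1/\lambda$ on $D$. On a component of $L_\lambda$ through $x_0$, the function $v$ is regular, hence equal to $v(x_0)$. As $\lambda$ varies we obtain infinitely many such prime divisors. So $v$ is constant, a contradiction.
\end{proof}

\section{Extremal families}\label{examples}

We use the following observation.
\begin{itemize}
\item[$(*)$] If $h$ is a nonconstant morphism from a proper variety, each fiber of $h$ is avoided by infinitely many prime divisors.
\end{itemize}
To see this, pull back a nonconstant function that is regular near the given point of the image, and take the closures of its general level sets. In particular, a nonconstant morphism from a projective space or a simple abelian variety has finite fibers.

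\begin{ex}[The threshold in Theorem \ref{main}]\label{exone}
Blow up $\rho-1$ points of $\PP^n$, with $n\geq m+2$. Take $m$ general hyperplanes, and take each exceptional divisor $m$ times. This gives $m\rho$ divisors of overlap $m$. A morphism to a variety of dimension at most $m$ contracts the exceptional divisors. So it factors through $\PP^n$ and is constant.
\end{ex}

\begin{ex}[The exceptions in Theorem \ref{main}]
Let $1\leq d\leq m<n$ and $\rho\geq2$. Blow up $\rho-2$ points of $\PP^d\times\PP^n$. Take the pullbacks of arbitrarily many general hyperplanes of $\PP^d$ and of $m-d$ general hyperplanes of $\PP^n$. Take also each exceptional divisor $m$ times. The overlap is at most $m$. By $(*)$, the only nonconstant contraction onto a variety of dimension at most $m$ is the projection to $\PP^d$. Exactly $m-d+m(\rho-2)=m(\rho-1)-d$ members are not unions of its fibers.
\end{ex}

\begin{ex}[The threshold in Theorem \ref{cartier}]
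Example \ref{exone} covers $s=\rho(X)$. For $s=r+1$ we adapt the familiar example of two disjoint sections. Over $\mathbb C$, take a simple abelian variety of dimension $>m$ and a non-torsion line bundle $P$ in its $\Pic^0$. The bundle $\PP(\OO\oplus P)$ has disjoint sections $S_0\equiv S_\infty$. An effective integral divisor avoiding $S_0$ is linearly equivalent to some $bS_\infty$, and $h^0(bS_\infty)=1$. So $S_\infty$ is the only prime divisor avoiding $S_0$.

Blow up $r-1$ points off the sections. Take $m$ copies of each section and of each exceptional divisor. This gives $m(r+1)$ divisors of rank $r$ and overlap $m$. A morphism to a variety of dimension at most $m$ factors through $\PP(\OO\oplus P)$ and contracts $S_0$. By $(*)$, it is constant.
\end{ex}

\begin{ex}[The thresholds in Theorem \ref{prime}]\label{exprime}
Let $m\geq2$ and $t=\rho-1\geq2$. We need a $\Q$-factorial projective rational surface $S$ of Picard number $t$ with the following data:
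\begin{itemize}
\item curves $\Gamma_1,\dots,\Gamma_t$ of negative self-intersection, with connected union;
\item base-point-free systems $|N_1|,\dots,|N_t|$ with irreducible general members, such that $N_i\cdot\Gamma_j=0$ exactly when $i\neq j$.
\end{itemize}
For $t\geq3$, blow up $t-1$ collinear points of $\PP^2$. The $\Gamma_j$ are the exceptional curves and the strict transform of the line. The $|N_j|$ are the pencils of lines through the points and the system of all lines. For $t=2$, use the toric surface with rays $(1,0),(1,2),(0,1),(-1,-1)$. No two rays are opposite, so both extremal contractions are birational. Take their exceptional curves and the pullbacks of very ample systems.

Put $H=\sum N_i$, which is ample. The divisor $H-N_j$ is base-point-free, and $\Gamma_j$ is the only curve on which it has degree zero. Put
$$\mathcal E=\bigoplus_{j=1}^t\OO_S(H-N_j)\oplus\OO_S(H)^{\oplus(m+1)}.$$
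On the bundle $\PP(\mathcal E)$ of one-dimensional quotients, $\OO(1)$ is globally generated. Along a curve, a quotient of degree zero kills every summand of positive degree. So the curves of degree zero for $\OO(1)$ are the lifts of the $\Gamma_j$ to the sections given by $\OO_S(H-N_j)$. These $t$ curves are disjoint. The contraction $\PP(\mathcal E)\to X$ defined by $\OO(1)$ sends them to distinct points $x_j$ and is an isomorphism elsewhere. Thus $X$ is a normal projective rational variety with $\rcl(X)=\rho$.

Take $m$ general members of each $|N_j|$, pull them back to $\PP(\mathcal E)$, and take their images in $X$. Exactly $m$ of these prime divisors pass through each $x_j$, and at most two pass through any other point. Add $m-2$ general hyperplane sections. We obtain $m\rho-2$ distinct prime divisors of overlap $m$.

A morphism from $X$ to a variety of dimension at most $m$ is constant on the fibers of $\PP(\mathcal E)\to S$. It therefore comes from a morphism on $S$ that contracts $\bigcup\Gamma_j$ to a point. Every curve on $S$ meets this union, since the $\Gamma_j$ span $N^1(S)$. By $(*)$, the morphism is constant.

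For $\rho=2$, make the same construction with $S=\Gamma_1=\PP^1$ and $N_1$ a point. Now $m-1$ hyperplane sections can be added, giving $2m-1$ divisors.
\end{ex}

\begin{rem}
In Example \ref{exprime} with $\rho\geq3$, the rational map $X\dashrightarrow S$ is undefined at only finitely many points, and all but $m-2$ of the divisors come from $S$. So a rational fibration of this kind does not by itself yield a morphism.

We leave two questions open, both for $m\geq2$ and $\rho\geq3$.
\begin{enumerate}
\item Does Theorem \ref{prime} hold without its hypothesis on $k$ or on the Albanese variety? By Theorem \ref{main} and Example \ref{exprime}, the threshold for distinct prime divisors is $m\rho-1$, $m\rho$ or $m\rho+1$.
\item What is the threshold for distinct prime divisors on smooth varieties?
\end{enumerate}
\end{rem}

\end{document}
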